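\documentclass{article}

\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\pinit}{p_{\mathrm{init}}}
\newcommand{\Nlo}{\underline{N}}
\newcommand{\Nup}{\overline{N}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the long time dichotomy for a simplified voltage-conductance kinetic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The voltage-conductance kinetic equation describes a large network of neurons coupled through their firing rate. For a simplified version of this equation, Carrillo, Dou and Zhou proved a dichotomy. Below an explicit coupling threshold every solution converges to the unique steady state, and at or above it the firing rate tends to infinity. We give a short self-contained proof under the same hypotheses. A pointwise mixing estimate shows that the firing rate is asymptotic to an increasing function of two of its own time averages. Its lower and upper limits therefore satisfy opposite inequalities for one scalar map, and by scaling this map meets the diagonal at most once. No Lyapunov function, linearization or theorem on planar dynamical systems is needed.
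\end{abstract}

{\small
\noindent\textbf{Keywords:} integrate-and-fire neurons, voltage-conductance model, kinetic Fokker-Planck equation, long time behavior, sublinear feedback

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35B40; 35Q84; 92B20
}

\section{Introduction}

Population density models describe a large network of neurons by the law of one typical cell, which is driven by the rate at which the other cells fire. A basic question is whether this feedback leads to a steady state, to oscillations or to unbounded activity. We refer to \cite{CR} for a survey.

In the voltage-conductance model \cite{CTSM,CTRM}, the state of a neuron consists of a voltage $v$ and a conductance $g$. Noise acts on $g$ alone, and the firing rate $N(t)$ is the flux through a threshold $v=V_F$. Periodic solutions were observed numerically in \cite{CCT}. Steady states and a priori bounds were studied in \cite{PS}, and convergence for the linear equation in \cite{PS,DPSZ,DKXZ}. Solutions of the nonlinear equation were constructed in \cite{FM,FMS}.

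Carrillo, Dou and Zhou \cite{CDZ} introduced a simplified model without the leak current, in which $g$ ranges over $\R$. They determined its long time behavior for every value of the coupling strength $g_1$. If $g_1<V_F$, the density converges to the unique steady state. If $g_1\geq V_F$, then $N(t)\to+\infty$. This is their main result \cite[Theorem 2.4]{CDZ}, restated as Theorem \ref{thm:main} below.

Their proof is the only one we know. It passes through a $v$-homogeneous equation to a planar ODE for the mean and variance of a Gaussian. A Lyapunov function bounds the orbits of this ODE. A Jacobian computation and an inequality for Gaussian tails show that its equilibrium is unique and stable, and the theory of planar cooperative systems \cite{HS} gives global convergence. To return to the kinetic equation, they estimate the flux carried by each Fourier mode, repeat the Lyapunov argument, and apply Markus's theorems on asymptotically autonomous systems \cite{Markus,Thieme}.

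In this work we argue directly on the firing rate, using two observations.
\begin{enumerate}
\item The density becomes independent of $v$ up to a \emph{relative} error that tends to zero uniformly in $(v,g)$. Such an estimate can be evaluated at $v=V_F$, so it determines $N(t)$ asymptotically, whether or not $N$ is bounded.
\item Let $\Phi(n)$ be the firing rate produced at equilibrium by a constant input rate $n$. A scaling identity shows that $\Phi(n)/n$ decreases strictly from $+\infty$ to $g_1/V_F$.
\end{enumerate}
The first observation gives $\liminf N\geq\Phi(\liminf N)$ and $\limsup N\leq\Phi(\limsup N)$ whenever these limits are finite. The second turns these inequalities into both halves of the dichotomy, including the critical case $g_1=V_F$.

The tools have earlier sources. The Fourier computation behind Lemma \ref{lem:rep}, the averages $B$ and $C$, and the variance bound \eqref{eq:sigma} are forms of \cite[Lemmas 2.1 and 2.2]{CDZ}. The equation $n=\Phi(n)$ occurs in \cite[Lemma 4.1]{CDZ}, where it is solved through the planar ODE. Dietert, Evans and Holding \cite{DEH} conditioned on the velocity and estimated a wrapped Gaussian for the linear kinetic Fokker-Planck equation on the torus. Proposition \ref{prop:mix} is a two-sided version of their estimate with time-dependent coefficients. The use of monotone sublinear maps goes back to Krasnosel'skii \cite{Kras}; see \cite{Smith} for cooperative systems and \cite{ES} for feedback loops. Comparing lower and upper limits is a standard device in population dynamics \cite{HHG}. Our contribution is to combine these ideas so that the planar dynamics never has to be studied. Everything needed is proved below, apart from textbook facts on Gaussian vectors, Fourier analysis and integration.

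Section \ref{sec:2} presents the model, the two observations and the theorem, which is proved in Section \ref{sec:3}. Appendix \ref{app} derives the representation of solutions. The fast conductance limit, a separate topic of \cite{CDZ}, is not considered here.

\section{The simplified model and its long time behavior}\label{sec:2}

\subsection{The model and its solutions}

Fix $V_F,g_0,g_1,a_0,a_1>0$. The boundary condition of the model is periodicity in $v$, so we work on $\Omega:=(\R/V_F\Z)\times\R$. The equation is
\begin{equation}\label{eq:pde}
\p_tp+g\,\p_vp+\p_g\bigl((\gin(t)-g)p-a(t)\p_gp\bigr)=0,\qquad (v,g)\in\Omega,\ t>0,
\end{equation}
where
\begin{equation}\label{eq:feedback}
\gin(t)=g_0+g_1N(t),\qquad a(t)=a_0+a_1N(t),\qquad N(t)=\int_0^\infty g\,p(t,V_F,g)\,dg.
\end{equation}

A \emph{solution} consists of a function $N\geq0$, integrable on each interval $[0,t]$, and probability densities $p(t)$ on $\Omega$ with $p(0)=\pinit$, which satisfy \eqref{eq:feedback} for $t>0$ and satisfy \eqref{eq:pde} weakly. The latter means that
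\begin{equation}\label{eq:weak}
\int_\Omega\varphi(t)p(t)-\int_\Omega\varphi(0)\pinit=\int_0^t\!\!\int_\Omega(\mathcal{L}\varphi)\,p,
\qquad \mathcal{L}:=\p_s+g\p_v+(\gin(s)-g)\p_g+a(s)\p_g^2,
\end{equation}
for all $t>0$ and all smooth compactly supported $\varphi(s,v,g)$ on $[0,t]\times\Omega$. We will see that \eqref{eq:weak} alone gives $p(t)$ a continuous version for $t>0$. The value at $v=V_F$ in \eqref{eq:feedback} refers to that version. A \emph{steady state} is a solution that does not depend on time. As in \cite{CDZ}, the results concern any given global solution, and the construction of solutions is not discussed.

We write $\gamma_c(x):=(2\pi c)^{-1/2}e^{-x^2/(2c)}$ and $x_+:=\max(x,0)$.

\subsection{Pointwise mixing in the voltage variable}

Once $N$ is given, \eqref{eq:pde} is the Fokker-Planck equation of an Ornstein-Uhlenbeck process and its time integral. This suggests the following representation, which is checked in Appendix \ref{app} with one test function.

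\begin{lemma}\label{lem:rep}
Fix $t>0$, and for $(\omega,\xi)\in\R^2$ put $h(s):=\omega+(\xi-\omega)e^{s-t}$. Let $(X,Y)$ be the Gaussian vector such that, for all $\omega$ and $\xi$,
\begin{equation}\label{eq:XY}
\E(\omega X+\xi Y)=\int_0^t\gin(s)h(s)\,ds,\qquad \Var(\omega X+\xi Y)=2\int_0^ta(s)h(s)^2\,ds.
\end{equation}
Let $(V_0,G_0)$ have density $\pinit$ and be independent of $(X,Y)$. Then $p(t)$ is the density of
\[
(V_t,G_t):=\bigl(V_0+(1-e^{-t})G_0+X \bmod V_F,\ \ e^{-t}G_0+Y\bigr).
\]
\end{lemma}

The right-hand sides in \eqref{eq:XY} are a linear form and a positive definite quadratic form in $(\omega,\xi)$, so $(X,Y)$ exists and is nondegenerate. Taking $(\omega,\xi)=(0,1)$, we see that $Y$ has mean $B(t)$ and variance $C(t)$, where
\begin{equation}\label{eq:BC}
B(t):=\int_0^te^{s-t}\bigl(g_0+g_1N(s)\bigr)ds,\qquad C(t):=\int_0^t2e^{2(s-t)}\bigl(a_0+a_1N(s)\bigr)ds.
\end{equation}
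Hence $G_t$ has the density
\begin{equation}\label{eq:q}
q(t,g):=\E\,\gamma_{C(t)}\bigl(g-B(t)-e^{-t}G_0\bigr).
\end{equation}

\begin{proposition}\label{prop:mix}
For $t>0$ the density $p(t)$ has a continuous version. For $t>2$ it satisfies
\begin{equation}\label{eq:mix}
|V_F\,p(t,v,g)-q(t,g)|\leq\delta(t)\,q(t,g)\qquad\text{for all }(v,g)\in\Omega,
\end{equation}
where $\delta(t):=2\sum_{k\geq1}e^{-4\pi^2k^2a_0(t-2)/V_F^2}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Given $Y=y$, the variable $X$ is Gaussian, with a mean $\mu(y)$ that is affine in $y$ and with variance $\sigma^2=\min_\xi\Var(X+\xi Y)>0$. By \eqref{eq:XY} and $a\geq a_0$,
\begin{equation}\label{eq:sigma}
\sigma^2\geq2a_0\min_{\lambda\in\R}\int_0^t(1+\lambda e^{s-t})^2ds=2a_0\Bigl(t-2\,\frac{1-e^{-t}}{1+e^{-t}}\Bigr)\geq2a_0(t-2).
\end{equation}
Modulo $V_F$, a centered Gaussian of variance $\sigma^2$ has the density
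\[
w(x)=\sum_{j\in\Z}\gamma_{\sigma^2}(x+jV_F)=\frac1{V_F}\sum_{k\in\Z}e^{-2\pi^2k^2\sigma^2/V_F^2}\,e^{2\pi ikx/V_F},
\]
where the second sum is its Fourier series. Thus $|V_Fw-1|\leq\delta(t)$ for $t>2$. Conditioning on $(V_0,G_0)$ in Lemma \ref{lem:rep} gives
\[
p(t,v,g)=\E\Bigl[\gamma_{C(t)}\bigl(g-B(t)-e^{-t}G_0\bigr)\;w\bigl(v-V_0-(1-e^{-t})G_0-\mu(g-e^{-t}G_0)\bigr)\Bigr].
\]
The integrand is bounded and continuous in $(v,g)$, so this version is continuous. Comparing it with \eqref{eq:q} gives \eqref{eq:mix}.
\end{proof}

\subsection{The scalar feedback map}

Let $Z$ be a standard normal variable. The firing rate of the density $\gamma_c(g-b)/V_F$ is
\[
F(b,c):=\frac1{V_F}\,\E\bigl(b+\sqrt c\,Z\bigr)_+ .
\]
For $b,c\geq0$, averaging over the sign of $Z$ gives
\begin{equation}\label{eq:F}
F(b,c)=\frac{b+\E\max(b,\sqrt c\,|Z|)}{2V_F}.
\end{equation}
So on $[0,\infty)^2$ the function $F$ is continuous, strictly increasing in $b$ and nondecreasing in $c$. In particular $F(b,c)\geq F(b,0)=b/V_F$.

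\begin{corollary}\label{cor:N}
If $\int_\Omega|g|\pinit<\infty$, then $N(t)/F(B(t),C(t))\to1$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Put $v=V_F$ in \eqref{eq:mix}, multiply by $g_+$ and integrate. This gives $V_FN(t)/\E(G_t)_+\to1$. Moreover $|\E(G_t)_+-\E Y_+|\leq e^{-t}\E|G_0|\to0$, while $\E Y_+=V_FF(B(t),C(t))\geq B(t)\geq g_0(1-e^{-t})$ stays away from zero.
\end{proof}

Define the feedback map by
\[
\Phi(n):=F(g_0+g_1n,\,a_0+a_1n),\qquad n\geq0.
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi(n)/n\to g_1/V_F$ as $n\to\infty$. If $g_1\geq V_F$, then $\Phi(n)>n$ for all $n\geq0$. If $g_1<V_F$, then $\Phi$ has a unique fixed point $N^*$, with $\Phi(n)>n$ for $0\leq n<N^*$ and $\Phi(n)<n$ for $n>N^*$.
\end{lemma}

\begin{proof}
Clearly $\Phi(0)>0$. For $n>0$ we have $F(b,c)/n=F(b/n,c/n^2)$, and so
\[
\frac{\Phi(n)}n=F\Bigl(g_1+\frac{g_0}n,\ \frac{a_1}n+\frac{a_0}{n^2}\Bigr).
\]
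Both arguments decrease with $n$. Hence this ratio decreases continuously and strictly from $+\infty$ to $F(g_1,0)=g_1/V_F$.
\end{proof}

When $g_1<V_F$ we set
\[
b^*:=g_0+g_1N^*,\qquad c^*:=a_0+a_1N^*,\qquad p^*(v,g):=\frac1{V_F}\gamma_{c^*}(g-b^*).
\]
In \cite{CDZ}, the pair $(b^*,c^*)$ is defined as the unique equilibrium of
\[
b'=g_0+g_1F(b,c)-b,\qquad c'=2\bigl(a_0+a_1F(b,c)-c\bigr).
\]
The two definitions agree. Indeed, the equilibria are exactly the points $(g_0+g_1n,\,a_0+a_1n)$ with $n\geq0$ and $n=\Phi(n)$, as one sees by putting $n=F(b,c)$. We make no other use of this system.

\subsection{Long time behavior: Main result}

\begin{theorem}[Carrillo, Dou and Zhou \cite{CDZ}]\label{thm:main}
Let $(p,N)$ be a solution of \eqref{eq:pde}--\eqref{eq:feedback} with $\int_\Omega|g|\pinit<\infty$.
\begin{enumerate}
\item If $g_1/V_F\geq1$, then $N(t)\to+\infty$ as $t\to\infty$.
\item If $0<g_1/V_F<1$, then $p^*$ is the unique steady state, and $p(t)\to p^*$ in $L^1(\Omega)$ as $t\to\infty$.
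\item As $g_1/V_F\to1^-$ with $g_0$ fixed, $b^*\to+\infty$. The steady states lose tightness: the mass that $p^*$ gives to any bounded set tends to zero.
\end{enumerate}
\end{theorem}

The two reduced models of \cite{CDZ} are the special cases of $v$-independent data and of $v$-independent Gaussian data, so they need no separate treatment.

\section{Long time behavior: Proof of the main result}\label{sec:3}

We first find the limit of the firing rate. The convergence of the density then follows from the mixing estimate.

\subsection{Limit of the firing rate}

\begin{proposition}\label{prop:limit}
Under the assumptions of Theorem \ref{thm:main}, $N(t)\to+\infty$ if $g_1\geq V_F$, and $N(t)\to N^*$ if $g_1<V_F$.
\end{proposition}

\begin{proof}
Let $\Nlo:=\liminf_{t\to\infty}N(t)$ and $\Nup:=\limsup_{t\to\infty}N(t)$, with values in $[0,\infty]$. The kernels in \eqref{eq:BC} are positive, their masses tend to one, and they tend to zero uniformly on bounded intervals of $s$. Hence
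\begin{equation}\label{eq:avg}
\begin{aligned}
g_0+g_1\Nlo&\leq\liminf B\leq\limsup B\leq g_0+g_1\Nup,\\
a_0+a_1\Nlo&\leq\liminf C\leq\limsup C\leq a_0+a_1\Nup.
\end{aligned}
\end{equation}
Since $F$ is monotone and continuous, Corollary \ref{cor:N} yields
\[
\Nlo\geq\Phi(\Nlo)\quad\text{if }\Nlo<\infty,\qquad\qquad \Nup\leq\Phi(\Nup)\quad\text{if }\Nup<\infty.
\]
Now apply Lemma \ref{lem:Phi}. If $g_1\geq V_F$, the first inequality is impossible, so $\Nlo=\infty$. If $g_1<V_F$, the two inequalities give $\Nup\leq N^*\leq\Nlo$, provided that $\Nup<\infty$.

It remains to show that $\Nup<\infty$ when $g_1<V_F$. Fix $\kappa\in(1,V_F/g_1)$, and take $T>0$ such that $N\leq\kappa F(B,C)$ on $[T,\infty)$. Since $\kappa\Phi(n)/n\to\kappa g_1/V_F<1$, we can choose $n$ so large that $\kappa\Phi(n)\leq n$ and that
\begin{equation}\label{eq:box}
B(t)<g_0+g_1n,\qquad C(t)<a_0+a_1n
\end{equation}
holds at $t=T$. At every $t\geq T$ where \eqref{eq:box} holds, we have $N(t)\leq\kappa\Phi(n)\leq n$. Suppose that \eqref{eq:box} fails at some later time. As $B$ and $C$ are continuous, there is a first such time $\tau$. Then $N\leq n$ on $[T,\tau)$, so \eqref{eq:BC} gives
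\[
B(\tau)\leq e^{T-\tau}B(T)+(1-e^{T-\tau})(g_0+g_1n)<g_0+g_1n.
\]
In the same way $C(\tau)<a_0+a_1n$, which is a contradiction. Thus $\Nup\leq n$.
\end{proof}

\subsection{Convergence of the density: Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is contained in Proposition \ref{prop:limit}.

For part 2, consider any solution whose firing rate has a finite limit $n$; no moment assumption is needed here. By \eqref{eq:avg}, $B(t)\to b:=g_0+g_1n$ and $C(t)\to c:=a_0+a_1n>0$. Dominated convergence in \eqref{eq:q}, followed by \eqref{eq:mix}, shows that
\begin{equation}\label{eq:lim}
p(t,v,g)\to\frac1{V_F}\gamma_c(g-b)\qquad\text{for every }(v,g)\in\Omega.
\end{equation}
Probability densities that converge pointwise to a probability density converge in $L^1$ (Scheff\'e's lemma). By Proposition \ref{prop:limit} this applies to our solution with $n=N^*$, so $p(t)\to p^*$ in $L^1(\Omega)$.

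The density $p^*$ is a steady state, because its firing rate is $\Phi(N^*)=N^*$, it does not depend on $v$, and $(b^*-g)p^*-c^*\p_gp^*=0$. Conversely, a steady state with firing rate $n$ equals the limit in \eqref{eq:lim}, whose firing rate is $\Phi(n)$. So $n=\Phi(n)$, and the steady state is $p^*$.

For part 3, we use $b^*=g_0+g_1F(b^*,c^*)\geq g_0+(g_1/V_F)b^*$, as in \cite{CDZ}. This gives
\[
b^*\geq\frac{g_0}{1-g_1/V_F}\to+\infty .
\]
Since $\gamma_c(x)\leq1/|x|$ for every $c>0$, the mass of $p^*$ in $\{|g|\leq R\}$ is at most $2R/(b^*-R)$ once $b^*>R$, and this tends to zero.
\end{proof}

\begin{appendices}
\section{Derivation of the representation in Lemma \ref{lem:rep}}\label{app}

Fix $\omega\in(2\pi/V_F)\Z$ and $\xi\in\R$, and let $\varphi(s,v,g):=e^{i(\omega v+h(s)g)}$. Since $h'=h-\omega$, the terms proportional to $g$ cancel, and
\[
\mathcal{L}\varphi=(i\gin h-ah^2)\,\varphi .
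\]
This function may be used in \eqref{eq:weak}. To see this, test with $\chi(g/R)\varphi$, where $\chi\in C_c^\infty(\R)$ equals one near the origin. The extra term is
\[
\bigl[R^{-1}(\gin-g+2iah)\,\chi'(g/R)+R^{-2}a\,\chi''(g/R)\bigr]\varphi .
\]
For $R\geq1$ it is bounded by a constant times $1+N(s)$, and it tends to zero pointwise as $R\to\infty$. So dominated convergence applies.

Therefore $m(s):=\int_\Omega\varphi(s)p(s)$ is absolutely continuous on $[0,t]$ and solves $m'=(i\gin h-ah^2)m$. By \eqref{eq:XY},
\[
m(t)=m(0)\exp\int_0^t(i\gin h-ah^2)\,ds=\E e^{i(\omega V_0+h(0)G_0)}\;\E e^{i(\omega X+\xi Y)}.
\]
As $h(t)=\xi$ and $h(0)=\omega(1-e^{-t})+\xi e^{-t}$, this reads
\[
\int_\Omega e^{i(\omega v+\xi g)}p(t,v,g)\,dv\,dg=\E e^{i(\omega V_t+\xi G_t)}.
\]
A probability measure on $\Omega$ is determined by its Fourier transform, so the lemma follows. \qed
\end{appendices}

\begin{thebibliography}{99}

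\bibitem{CCT}
M.~J. C\'aceres, J.~A. Carrillo, and L.~Tao.
\newblock A numerical solver for a nonlinear Fokker-Planck equation representation of neuronal network dynamics.
\newblock {\em J. Comput. Phys.}, 230(4):1084--1099, 2011.

\bibitem{CTRM}
D.~Cai, L.~Tao, A.~V. Rangan, and D.~W. McLaughlin.
\newblock Kinetic theory for neuronal network dynamics.
\newblock {\em Commun. Math. Sci.}, 4(1):97--127, 2006.

\bibitem{CTSM}
D.~Cai, L.~Tao, M.~Shelley, and D.~W. McLaughlin.
\newblock An effective kinetic representation of fluctuation-driven neuronal networks with application to simple and complex cells in visual cortex.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 101(20):7757--7762, 2004.

\bibitem{CDZ}
J.~A. Carrillo, X.~Dou, and Z.~Zhou.
\newblock A simplified voltage-conductance kinetic model for interacting neurons and its asymptotic limit.
\newblock arXiv:2203.02746, 2022.

\bibitem{CR}
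J.~A. Carrillo and P.~Roux.
\newblock Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory.
\newblock arXiv:2501.06015, 2025.

\bibitem{DEH}
H.~Dietert, J.~Evans, and T.~Holding.
\newblock Convergence to equilibrium for the kinetic Fokker-Planck equation on the torus.
\newblock arXiv:1506.06173, 2015.

\bibitem{DKXZ}
X.~Dou, F.~Kong, W.~Xu, and Z.~Zhou.
\newblock A voltage-conductance kinetic system from neuroscience: probabilistic reformulation and exponential ergodicity.
\newblock arXiv:2305.03992, 2023.

\bibitem{DPSZ}
X.~Dou, B.~Perthame, D.~Salort, and Z.~Zhou.
\newblock Bounds and long term convergence for the voltage-conductance kinetic system arising in neuroscience.
\newblock arXiv:2202.12539, 2022.

\bibitem{ES}
G.~Enciso and E.~D. Sontag.
\newblock Monotone systems under positive feedback: multistability and a reduction theorem.
\newblock {\em Systems Control Lett.}, 54:159--168, 2005.

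\bibitem{FM}
C.~Fonte S\'anchez and S.~Mischler.
\newblock On the Voltage-Conductance kinetic equation.
\newblock arXiv:2408.02471, 2024.

\bibitem{FMS}
C.~Fonte S\'anchez, S.~Mischler, and D.~Salort.
\newblock Existence of solutions to the Voltage-Conductance kinetic equation in a general conductivity regime.
\newblock arXiv:2607.22112, 2026.

\bibitem{HS}
M.~W. Hirsch and H.~Smith.
\newblock Monotone dynamical systems.
\newblock In {\em Handbook of Differential Equations: Ordinary Differential Equations}, volume~2, pages 239--357. Elsevier, 2006.

\bibitem{HHG}
W.~M. Hirsch, H.~Hanisch, and J.-P. Gabriel.
\newblock Differential equation models of some parasitic infections: methods for the study of asymptotic behavior.
\newblock {\em Comm. Pure Appl. Math.}, 38:733--753, 1985.

\bibitem{Kras}
M.~A. Krasnosel'skii.
\newblock {\em Positive Solutions of Operator Equations}.
\newblock Noordhoff, Groningen, 1964.

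\bibitem{Markus}
L.~Markus.
\newblock Asymptotically autonomous differential systems.
\newblock In {\em Contributions to the Theory of Nonlinear Oscillations III}, Ann. of Math. Stud. 36, pages 17--29. Princeton University Press, 1956.

\bibitem{PS}
B.~Perthame and D.~Salort.
\newblock On a voltage-conductance kinetic system for integrate and fire neural networks.
\newblock {\em Kinet. Relat. Models}, 6(4):841--864, 2013.

\bibitem{Smith}
H.~L. Smith.
\newblock Cooperative systems of differential equations with concave nonlinearities.
\newblock {\em Nonlinear Anal.}, 10:1037--1052, 1986.

\bibitem{Thieme}
H.~R. Thieme.
\newblock Asymptotically autonomous differential equations in the plane.
\newblock {\em Rocky Mountain J. Math.}, 24:351--380, 1994.

\end{thebibliography}
\end{document}
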